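\documentclass{article}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\prob{\mbox{Prob}}
\newcommand\qed{\begin{flushright}{\bf q.e.d.}\end{flushright}}
\newcommand\prf{\noindent{\bf Proof :} }
\newcommand\ff{{{\bf F}_2}}
\newcommand\rlin{{\mbox{R(LIN}/{\bf F}_2)}}

\begin{document}

\title{A short proof of randomized feasible interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kraj\'{\i}\v{c}ek's randomized feasible interpolation \cite{Kra18} turns a
short refutation, in particular one in resolution over parities $\rlin$, into
a small randomized dag-like protocol and a small monotone circuit with a local
oracle (CLO). We give a short proof. For $\rlin$ the CLO is read off the
refutation by a single recurrence, with no protocol in between. For ordinary
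initial clauses the communication complexity drops from $O(w\log n)$ to
$O(w+\log n)$, and the size of the CLO from quasi-polynomial to polynomial.

The original statements need one correction. We show by a counterexample that
they fail when the initial sets on the monotone side are unrestricted. For
$\rlin$ we obtain all the original bounds whenever each initial clause on that
side is an ordinary clause, or is monotone, or has linear width $O(w\log n)$.
\end{abstract}

A {\em linear clause} is a set $C$ of polynomials of degree at most one over
$\ff$. An assignment satisfies it by giving one of them the value $1$, and
$|C|$ is its {\em linear width}. The proof system $\rlin$, due to Itsykson and
Sokolov \cite{IS}, derives linear clauses by the rules
$$
\frac{}{h,\,h+1}\qquad \frac{C}{C,f}\qquad \frac{C,0}{C}\qquad
\frac{C,g\quad C,h}{C,\,g+h+1}\ .
$$
Kraj\'{\i}\v{c}ek \cite{Kra18} extended his interpolation theorem \cite{Kra97}
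to this system by admitting errors. His main result starts from a $k$-line
refutation showing that $U,V\subseteq\{0,1\}^n$ are disjoint, $U$ being closed
upwards. For any $w\ge1$ it provides a randomized protocol for the monotone
Karchmer--Wigderson game of size $k+n$, communication complexity $O(w\log n)$
and error $3\cdot2^{-w}k$. It also provides a separating monotone CLO of size
$(k+n)2^{O(w\log n)}$ and locality $3\cdot2^{-w}k$. These are Theorem 5.1 and
Corollary 5.4 of \cite{Kra18}; the general form, for semantic derivations, is
Theorem 2.4 with Lemma 3.1. (All numbers refer to the arXiv version.) CLOs were
studied further by Kraj\'{\i}\v{c}ek and Oliveira \cite{KO}. Recent preprints
of Braun \cite{Bra} and Pang \cite{Pang} give exponential lower bounds for
$\rlin$ by algebraic methods.

The argument in \cite{Kra18} approximates each line by a narrow clause, solves
a monotone game for that clause by an interactive Gaussian elimination, and
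feeds the result into the construction of \cite{Kra97}. The protocol is then
normalized and converted to a circuit through an auxiliary game at each node.
The shortest route that we can assemble from other work uses the fact that
falsity of a linear clause is an equality test \cite{IS}. One passes to a
dag-like protocol with equality, as in Folwarczn\'y \cite{Fol}, hashes the
equalities, and converts the resulting protocol to a circuit.

Our construction of the CLO needs no intermediate model. It consists of one
use of linear duality at the initial clauses (Lemma \ref{dual}) and the
recurrence (\ref{rec}), in which the oracles take care of hash collisions. The
same lemma replaces the Gaussian elimination in the protocol by two messages.
We also prove the general semantic form from scratch.

Several ingredients are borrowed. The assignment followed through the
refutation is that of \cite{Kra97}, randomized tests of lines go back to
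Impagliazzo, Pitassi and Urquhart \cite{IPU}, and random subsums are the device
of Razborov \cite{Raz87} and Smolensky \cite{Smo} used in \cite{Kra18}. Gates
indexed by a line and a partial sum appear in Bonet, Pitassi and Raz
\cite{BPR}, and the duality is the one behind interpolation by span programs
\cite{PS}. Sections \ref{sem} and \ref{clo} streamline known arguments. What we
believe to be new is the recurrence, the treatment of initial clauses, and the
following correction.

Theorems 2.4 and 5.1 of \cite{Kra18} are false as literally stated (Section
\ref{counter}), so we cannot prove them verbatim. We add to the first a
hypothesis on the initial sets defining $U$. In the second we add no hypothesis
but prove the bound $O(w+d+\log n)$, where $d$ is the largest linear width of
a clause defining $U$ that is neither ordinary nor monotone. This gives every
assertion of Theorem 5.1 and Corollary 5.4 when $d=O(w\log n)$. For CNF
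formulas, such as the clique--coloring formulas at which \cite{Kra18} aims,
$d=0$. For larger $d$ the tree-like assertion of Theorem 5.1 can fail; its
dag-like assertion and Corollary 5.4 we then neither prove nor refute.

Section \ref{prel} fixes the notation. Sections \ref{sem} and \ref{clo} treat
semantic derivations, and Section \ref{lin} treats $\rlin$. Section \ref{tree}
obtains formulas from tree-like refutations. The counterexample is in Section
\ref{counter} and some remarks are in Section \ref{rem}.

\section{Preliminaries}\label{prel}

There are three tuples of Boolean variables: $x=(x_1,\dots,x_n)$ with $n\ge2$,
$q$ and $r$. We identify a condition on them with the set of assignments that
satisfy it. Conditions $A_1,\dots,A_m$ involve only $x,q$ and conditions
$B_1,\dots,B_\ell$ only $x,r$. Put
$$
U=\{u\mid \exists q\ \bigwedge_j A_j(u,q)\}\ ,\qquad
V=\{v\mid \exists r\ \bigwedge_j B_j(v,r)\}\ .
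$$
Throughout, $U$ and $V$ are non-empty and
\begin{equation}\label{mono}
\bigwedge_j A_j(u,q)\ \mbox{ and }\ u'\ge u\quad\mbox{imply}\quad
\bigwedge_j A_j(u',q)\ .
\end{equation}
This is the set-up (1)--(7) of \cite{Kra18}.

Alice holds $u\in U$ with a fixed witness $q^u$, and Bob holds $v\in V$ with a
fixed witness $r^v$. In the game $KW^m[U,V]$ they look for a {\em valid} index,
that is, a $p\in[n]$ with $u_p=1$ and $v_p=0$. The outcome of a conversation is
always understood to be determined by its transcript and the public coins. We
write
$$
z=z(u,v):=(v,q^u,r^v)\ .
$$

A {\em semantic refutation} is a sequence of sets $D_1,\dots,D_k=\emptyset$ in
which each $D_i$ is of one of three kinds:
\begin{itemize}
\item an {\em $A$-line}: one of the $A_j$;
\item a {\em $B$-line}: one of the $B_j$, or the set of all assignments;
\item a {\em derived} line: $D_i\supseteq D_j\cap D_{j'}$ for some premises
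with $j,j'<i$.
\end{itemize}
It is {\em tree-like} if each line is a premise of at most one other. Every
$\rlin$ refutation is a semantic refutation. Note that $z$ satisfies all
$B$-lines.

\section{Randomized interpolation for semantic derivations}\label{sem}

\begin{definition}[\cite{Kra97,Kra18}]
A {\em protocol} is a directed acyclic graph with one root and with leaves
labelled by indices, together with two further data for each
$(u,v)\in U\times V$: a set $F(u,v)$ of nodes containing the root, and a
successor $S(u,v,a)$ of each inner node $a$. Its {\em size} is the number of
nodes. Its {\em communication complexity} is the number of bits needed, for
the worst node $a$, to decide $a\in F(u,v)$ or to compute $S(u,v,a)$.

The protocol {\em errs} on $(u,v)$ if $F(u,v)$ contains a leaf with an invalid
label or an inner node $a$ with $S(u,v,a)\notin F(u,v)$. A {\em randomized
protocol with error $\epsilon$} is a random protocol that errs on each pair
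with probability at most $\epsilon$. Its size and communication complexity are
the maxima over all samples.
\end{definition}

In \cite{Kra18} the two kinds of error are bounded separately. Error $\epsilon$
here thus implies error $\epsilon$ there, and error $\epsilon$ there implies
error $2\epsilon$ here. A protocol is {\em tree-like} if its inner nodes form a
tree; leaves may be shared, as they are in the protocols of size $k+n$ in
\cite{Kra18}. We call a communication protocol in the usual sense a
{\em conversation}.

\begin{theorem}\label{general}
Let $\pi$ be a semantic refutation with $k$ lines and let $t\ge2$. Assume that
there are public-coin conversations of at most $t$ bits that
\begin{enumerate}
\item[(a)] for each line $D$, decide whether $z\in D$ with error at most
$\delta$;
\item[(b)] for each $A$-line $D$, find a valid index with error at most
$\delta'$ on every pair with $z\notin D$.
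\end{enumerate}
Then $KW^m[U,V]$ has a randomized protocol of size at most $k+n$, communication
complexity at most $t$ and error $(\delta+\delta')k$. It is tree-like if $\pi$
is.
\end{theorem}

\prf
The inner nodes are the lines used in deriving $D_k$, with $D_k$ as the root,
and the leaves are $1,\dots,n$. A derived line points to its premises and any
other line points to all leaves. Toss the coins of all the conversations in
advance, using for $D_k$ the test that always says $z\notin D_k$.

Let $F(u,v)$ consist of the valid leaves and of the lines $D$ whose test says
$z\notin D$. From a derived line, $S$ goes to the first premise if that is in
$F(u,v)$, and otherwise to the second. From an $A$-line it goes to the index
found by (b), and from a $B$-line to the leaf $1$.

Except with probability $(\delta+\delta')k$ no conversation fails on $(u,v)$.
Then the lines in $F(u,v)$ are exactly those that miss $z$. Such a line is
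either derived, and then one of its premises misses $z$, or it is an $A$-line,
and then (b) yields a valid leaf. So the protocol does not err.
\qed

Let us translate this into the language of \cite{Kra18}. A
{\em $\delta$-approximation} of $D$ is a random set $Y$ such that each
assignment lies in $D\triangle Y$ with probability at most $\delta$. The
inequality $\mbox{MCC}_U(Y)\le t$ means that $t$ bits suffice for each of four
tasks:
\begin{enumerate}
\item decide whether $(u,q^u,r^v)\in Y$;
\item decide whether $z\in Y$;
\item if the two answers differ, find $p$ with $u_p\neq v_p$;
\item if they are yes and no respectively, either find a valid index or
establish that $(u',q^u,r^v)\notin Y$ for some $u'\ge u$.
\end{enumerate}

\begin{corollary}\label{approx}
Assume that each line of a $k$-line semantic refutation $\pi$ has a
$\delta$-approximation $Y$ with $\mbox{\rm MCC}_U(Y)\le t$ for all samples,
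where $t\ge1$. Assume also that the approximations of the $A$-lines satisfy,
for all $(u,v)\in U\times V$,
\begin{equation}\label{extra}
\prob[\,\exists u'\ge u,\ (u',q^u,r^v)\notin Y\,]\ \le\ \delta\ .
\end{equation}
Then $KW^m[U,V]$ has a randomized protocol of size at most $k+n$, communication
complexity $O(t)$ and error $3\delta k$. It is tree-like if $\pi$ is.
\end{corollary}

\prf
Task 2 gives (a). Let $z$ miss an $A$-line. Except with probability $2\delta$
we have $z\notin Y$ and $(u',q^u,r^v)\in Y$ for all $u'\ge u$, and then task 4
must return a valid index. This gives (b) with $\delta'=2\delta$.
\qed

This is \cite[Thm.2.4]{Kra18} with (\ref{extra}) added. By (\ref{mono}), the
added condition is automatic if $Y$ always contains the $A$-line, for instance
if $A$-lines approximate themselves. The original proof overlooks that
(\ref{mono}) excludes the second outcome of task 4 only for the $A$-line
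itself, and not for its approximation.

\section{Circuits with a local oracle}\label{clo}

A {\em monotone CLO} \cite{Kra18} is a monotone circuit whose inputs are
$x_1,\dots,x_n$ and some oracle variables $y[U';V']$, where $U'\subseteq U$ and
$V'\subseteq V$. Such a variable may be interpreted by any monotone function of
$x$ that is $1$ on $U'$ and $0$ on $V'$. (If one side is empty, a constant can
be used instead.) A gate {\em separates} a rectangle $U''\times V''$ if it is
$1$ on $U''$ and $0$ on $V''$ under all interpretations. The CLO separates $U$
from $V$ if its output separates $U\times V$. Its {\em locality} is the
fraction of $U\times V$ covered by its {\em oracle rectangles} $U'\times V'$.

Suppose one bit splits a rectangle into two non-empty parts, each separated by
a gate. Then the disjunction of these gates (if Alice sent the bit) or their
conjunction (if Bob did) separates the whole. This gives the principle of
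Karchmer and Wigderson \cite{KW}:
\begin{itemize}
\item[$(*)$] If all final rectangles of a deterministic $c$-bit conversation on
a rectangle $R$ are separated by given gates, then a formula with fewer than
$2^c$ connectives over these gates separates $R$.
\end{itemize}
The next lemma is \cite[L.3.1]{Kra18}. We argue as in the proofs of Razborov's
theorem \cite{Raz95} by Pudl\'ak \cite{Pud} and Sokolov \cite{Sok}.

\begin{lemma}\label{toclo}
A randomized protocol for $KW^m[U,V]$ of size $s$, communication complexity
$t\ge1$ and error $\epsilon$ yields a monotone CLO of size $s2^{O(t)}$ and
locality at most $\epsilon$ that separates $U$ from $V$.
\end{lemma}

\prf
Fix a sample that errs on at most an $\epsilon$-fraction of the pairs. The
positive transcripts of the test $a\in F(u,v)$ define at most $2^t$ rectangles,
the {\em $a$-rectangles}. We separate all of them, starting from the leaves.

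On an $a$-rectangle let the players exchange $u_p,v_p$ if $a$ is a leaf with
label $p$. Otherwise let them compute $b=S(u,v,a)$ and test $b\in F(u,v)$. Each
final rectangle is separated by $x_p$, or lies within a $b$-rectangle, or
consists of pairs on which the protocol errs. Declare those of the last kind
to be oracle rectangles and apply $(*)$. This costs $2^{O(t)}$ gates per node.
Finally apply $(*)$ to $U\times V$ and the test at the root.
\qed

So Corollary \ref{approx} also gives a CLO of size $(k+n)2^{O(t)}$ and locality
at most $3\delta k$.

\section{Randomized interpolation for $\rlin$}\label{lin}

Now let all $A_j$, $B_j$ and all lines be linear clauses. Call $A_j$
{\em simple} if it is an ordinary clause, or if it is monotone in $x$ on its
own. Let $d$ be the largest linear width of an $A_j$ that is not simple, with
$d=0$ if there is none. A {\em monomial} is a conjunction, possibly empty, of
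$x$-variables.

\begin{lemma}\label{dual}
For each $A$-line $C$ one can assign to every $u\in U$ a monomial $M_u$, using
at most $2^d+n$ monomials in all, so that $M_u(u)=1$ and $M_u(x)$ implies
$C(x,q^u)$.
\end{lemma}

\prf
By (\ref{mono}) the equations $f(x,q^u)=0$ for $f\in C$ and $x_p+1=0$ for
$u_p=1$ have no common solution. Hence some of their left-hand sides add up to
$1$:
$$
\sum_{f\in L}f(x,q^u)\ =\ 1+\sum_{p\in I}(x_p+1)\ ,\qquad
L\subseteq C,\quad I\subseteq\{p\mid u_p=1\}\ .
$$
Take $M_u=\bigwedge_{p\in I}x_p$. As $L$ determines $I$, at most $2^{|C|}$
monomials occur.

For a simple $C$ the monomials $1,x_1,\dots,x_n$ suffice. Let $Z$ be the set of
all $x$ falsifying $C(x,q^u)$. If $Z$ is empty, take $M_u=1$. Otherwise $Z$ is
a subcube: this is clear for an ordinary clause, and a downward closed affine
space is spanned by its unit vectors. Since $Z$ misses the subcube
$\{x\mid x\ge u\}$, it fixes $x_p=0$ for some $p$ with $u_p=1$. Take $M_u=x_p$.
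\qed

\begin{theorem}\label{main}
Let $\pi$ be an $\rlin$ refutation, syntactic or semantic, with $k$ lines, and
let $w\ge1$ be an integer. Put $t=w+d+\log n$.
\begin{enumerate}
\item $KW^m[U,V]$ has a randomized protocol of size at most $k+n$,
communication complexity $O(t)$ and error $2^{-w}k$. It is tree-like if $\pi$
is.
\item A monotone CLO of size $k2^{O(t)}$ and locality at most $2^{-w}k$
separates $U$ from $V$.
\end{enumerate}
\end{theorem}

\prf
For each line $D_i$ take the sums of $w$ independent uniformly random subsets
of its polynomials. Write the vector of their values at $z$ as
$a_i(u)+b_i(v)\in\{0,1\}^w$, where $a_i(u)$ is the contribution of the
$q$-variables and $b_i(v)$ is the rest. If $z$ falsifies $D_i$, then
$a_i(u)=b_i(v)$. If $z$ satisfies $D_i$, this equality has probability
$2^{-w}$; when it occurs we speak of a {\em collision}.

\medskip\noindent{\em Part 1.}
We use Theorem \ref{general}. Comparing $a_i(u)$ with $b_i(v)$ gives (a) with
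$\delta=2^{-w}$. If $z$ falsifies an $A$-line, then $M_u(v)=0$. So Alice names
$M_u$, and Bob names a variable in it that is $0$ in $v$. This gives (b) with
$\delta'=0$.

\medskip\noindent{\em Part 2.}
Fix the subsets so that at most a $2^{-w}k$-fraction of the pairs have a
collision at some line. For $\sigma\in\{0,1\}^w$ define $G_{i,\sigma}$ by the
first, second or third row below, according as $D_i$ is a $B$-line, an
$A$-line, or derived from $D_j$ and $D_{j'}$:
\begin{equation}\label{rec}
G_{i,\sigma}:=\left\{
\begin{array}{l}
y[\,a_i=\sigma\ ;\ b_i=\sigma\,]\\[2ex]
\displaystyle\bigvee_M\Big(M\wedge
 y[\,a_i=\sigma,\ M_u=M\ ;\ b_i=\sigma,\ M(v)=1\,]\Big)\\[3ex]
\displaystyle\bigvee_{\alpha,\beta}\Big(G_{j,\alpha}\wedge G_{j',\beta}\wedge
 y[\,a_i=\sigma,\ a_j=\alpha,\ a_{j'}=\beta\ ;\\
\hspace{10em} b_i=\sigma,\ b_j\neq\alpha,\ b_{j'}\neq\beta\,]\Big)\ .
\end{array}\right.
\end{equation}
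The conditions before a semicolon define a subset of $U$, and those after it a
subset of $V$. The monomial $M$ ranges over those given for $D_i$ by Lemma
\ref{dual}, and $\alpha,\beta$ range over $\{0,1\}^w$. The total size is
$O(k2^w(4^w+n2^d+n^2))$.

By induction on $i$, the gate $G_{i,\sigma}$ accepts every $u$ with
$a_i(u)=\sigma$ and rejects every $v$ with $b_i(v)=\sigma$. For $B$-lines this
is immediate. In the other cases $u$ satisfies the disjunct with $M=M_u$, or
with $(\alpha,\beta)=(a_j(u),a_{j'}(u))$. On $v$ each disjunct vanishes: either
$v$ is on the $V$-side of its oracle, or else $M(v)=0$, $b_j(v)=\alpha$ or
$b_{j'}(v)=\beta$. The last line has $a_k=b_k=0$, so $G_{k,0}$ separates $U$
from $V$.

Finally, let $(u,v)$ lie in an oracle rectangle of line $i$. Then
$a_i(u)=b_i(v)$, and yet $z$ satisfies $D_i$. For a $B$-line it always does.
For an $A$-line it does because $M_u(v)=1$. For a derived line it satisfies
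both premises, because $a_j(u)\neq b_j(v)$ and $a_{j'}(u)\neq b_{j'}(v)$. Thus
$(u,v)$ has a collision, and the locality is at most $2^{-w}k$.
\qed

For $d=O(w\log n)$ we have $t=O(w\log n)$, which gives the bounds of
\cite[Thm.5.1, Cor.5.4]{Kra18}. For $d=O(\log n)$, the choice
$w=\lceil\log(k/\mu)\rceil$ achieves locality $\mu<1$ in size
$(kn/\mu)^{O(1)}$. The bound in \cite{Kra18} is $n^{O(\log(k/\mu))}$.

\section{Tree-like refutations}\label{tree}

Corollary 5.4 of \cite{Kra18} adds that a tree-like refutation yields a
formula. Both (\ref{rec}) and the construction in \cite{Kra18} reuse gates even
in that case, so we first apply the usual halving argument, cf.\ \cite{IPU}.

\begin{lemma}\label{halve}
If a tree-like protocol of size $s$ does not err on $(u,v)$, then a valid index
can be found in at most $1+\log s$ rounds. A round consists of one test
$a\in F(u,v)$ and, if the answer is yes, the evaluation of $S(u,v,a)$.
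\end{lemma}

\prf
Write $F$ for $F(u,v)$. Maintain a subtree $T$ of inner nodes, initially all of
them, such that the top of $T$ is in $F$, and every inner node in $F$ whose
parent is in $T$ is itself in $T$. Pick $a\in T$ whose removal leaves
components of size at most $|T|/2$. If $a\notin F$, pass to the component of
the top. If $a\in F$, then $b=S(u,v,a)\in F$. Either $b$ is a leaf and we are
done, or $b\in T$ and we pass to the component of $b$.
\qed

To save on error reduction we quote a theorem of Harms and Riazanov \cite{HR},
based on \cite{FRPU}: {\em a function computed by a decision tree of depth $h$
with queries of the form $a(u)=b(v)$ can be computed with public coins, error
$\epsilon$ and $O(h+\log(1/\epsilon))$ bits.} It is used only here.

\begin{corollary}
If $\pi$ is tree-like, the CLO in Theorem \ref{main} can be taken to be a
formula.
\end{corollary}

\prf
If $k\ge2^w$, the formula $y[U;V]$ will do, so let $\log k<w$. Whether $z$
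falsifies a linear clause is an equality query: compare the $q$-parts of its
polynomials with the remaining parts. Apply Lemma \ref{halve} to the protocol
of Theorem \ref{general} built from these exact tests. It reaches a falsified
$A$-line after $O(\log k)$ equality queries, which can be simulated with $O(w)$
bits and error $2^{-w}$. The players then find an index $p$ as in Part 1 of
Theorem \ref{main} and exchange $u_p,v_p$, using $O(t)$ bits altogether. Fix
the coins by averaging and apply $(*)$, with $x_p$ where $p$ is valid and with
oracle variables elsewhere.
\qed

\section{The restriction on initial sets is needed}\label{counter}

We use the odd factor function of Babai, G\'al and Wigderson \cite{BGW} and a
reduction in the manner of Raz and Wigderson \cite{RW}. Recall that deciding
whether two subsets of $[h]$ are disjoint, with public coins and error $1/3$,
requires $\Omega(h)$ bits \cite{KS}.

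\begin{theorem}\label{false}
For infinitely many $n$ there are linear clauses $A_j,B_j$ that obey
(\ref{mono}) and have a tree-like $\rlin$ refutation with $O(n^2)$ lines,
although every public-coin conversation solving $KW^m[U,V]$ with error $1/3$
needs $\Omega(\sqrt n)$ bits.
\end{theorem}

\prf
Let $x$ and $q$ be graphs on $4h+2$ vertices, so that $n={4h+2\choose2}$. There
are no $r$-variables. Let $V$ consist of the graphs $v_{ab}=1+c_a+c_b$, where
$c$ is a $0/1$-coloring of the vertices with an odd number of ones. This is an
affine space, so it is given by independent equations $f_1=\dots=f_e=0$ with
$e\le n$. The $B_j$ are the clauses $\{f_j+1\}$. The $A_j$ are the clauses
$$
\{q_{ab}+1,\ x_{ab}\}\ ,\qquad \Big\{\sum_{b\neq a}q_{ab}\Big\}\ ,\qquad
C=\{f_1,\dots,f_e\}\ ,
$$
for all pairs $ab$ and all vertices $a$. The first two groups say that $q$ is a
subgraph of $x$ with all degrees odd. They are monotone in $x$. They also imply
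$C$, which says $x\notin V$, because some edge of $q$ leaves any odd set of
vertices. So (\ref{mono}) holds, and $U$ contains all perfect matchings.

For $j=e,\dots,1$, weaken $\{f_j+1\}$ to $\{f_1,\dots,f_{j-1},f_j+1\}$, combine
it with $\{f_1,\dots,f_j\}$ by the binary rule, and delete the resulting $0$.
This is a tree-like refutation with $O(n^2)$ lines.

Now let Alice hold $P\subseteq[h]$ and Bob $Q\subseteq[h]$. Split the vertices
into $h$ quadruples and one special pair. Alice matches the special pair. In
quadruple $i$ she takes the edges $13,24$ if $i\in P$, and $12,34$ otherwise.
Bob colors the special pair $0,1$. He colors quadruple $i$ by $1,1,0,0$ if
$i\in Q$, and by $0,0,0,0$ otherwise. The valid indices are the bichromatic
edges of the matching: the special edge and two edges for each $i\in P\cap Q$.

The players permute the vertices at random using public coins, solve
$KW^m[U,V]$, and answer ``disjoint'' iff they obtain the image of the special
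edge. If $P\cap Q=\emptyset$, they are wrong with probability at most $1/3$.
Otherwise there are at least three bichromatic edges, and any two are exchanged
by an automorphism of the colored matching. Given the permuted input, the image
of the special edge is therefore uniform among them, and again the players are
wrong with probability at most $1/3$. Hence they use
$\Omega(h)=\Omega(\sqrt n)$ bits.
\qed

For these clauses and $w=\lceil\log 18k\rceil$, \cite[Thm.5.1]{Kra18} would
give a tree-like randomized protocol of size $O(n^2)$, communication complexity
$O(\log^2n)$ and error $1/3$ in our sense. By Lemma \ref{halve},
$O(\log^3n)$ bits would solve $KW^m[U,V]$, contrary to Theorem \ref{false}.

\medskip

Without (\ref{extra}), Corollary \ref{approx} fails even if the protocol may be
dag-like. Take $V$ as the only $B_j$ and consider the three-line refutation
$C,V,\emptyset$. Random subsums $g_1,\dots,g_w$ of $C$ form a clause $Y$ that
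$2^{-w}$-approximates $C$, and its complement $\overline Y$ does the same for
$V$.

Both sets have $\mbox{MCC}_U=O(w+\log n)$. Tasks 1--3 are solved by exchanging
the values of the $g_j$ and by binary search. In task 4 Alice checks alone
whether some $u'\ge u$ lies outside the set. Suppose none does. For $Y$ the
duality argument of Lemma \ref{dual} applies, with $2^w$ monomials. For
$\overline Y$ every variable of every $g_j$ must be $1$ in $u$. Bob then takes
a $g_j$ with $g_j(v)=1\neq g_j(u)$ and names a variable in it that is $0$ in
$v$.

For a suitable $w=O(\log n)$, \cite[Thm.2.4]{Kra18} would thus give size $n+3$,
communication complexity $O(\log n)$ and error $1/(6n)$. Each index is the only
valid one for some pair (take $P=Q=\emptyset$ and permute). So with probability
at least $5/6$ all $n$ labels occur, which leaves at most three inner nodes.
Following $S$ from the root for three steps would then solve $KW^m[U,V]$ with
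$O(\log n)$ bits and error $1/3$, again contrary to Theorem \ref{false}.

\section{Concluding remarks}\label{rem}

The uniform measure on $U\times V$ enters only when the random choices are
fixed, so any other distribution may be used to define locality. If they are
left unfixed, (\ref{rec}) is a random CLO that always separates $U$ from $V$
and whose oracle rectangles contain any given pair with probability at most
$2^{-w}k$.

We do not know whether the dependence on $d$ can be removed from the dag-like
assertions of Theorem \ref{main}. For the protocols, this would give the game
of Theorem \ref{false} randomized dag-like protocols of polynomial size and
logarithmic communication complexity.

\end{document}
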